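\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Elastic bound on translational order in two dimensional Lennard-Jones solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay of translational order in the two dimensional (2D) Lennard-Jones system, with the truncated potential, periodic cell and canonical ensemble used in simulations of melting. We prove that at every temperature and density the second moment of the order parameter $\Psi_{\vec G}$ decays at least as a power of the system size $L$, even when $\vec G$ is optimized for each configuration. The bound is $L^{-\min(\eta_G,2)+o(1)}$, where $\eta_G$ is the exponent predicted by the Kosterlitz, Thouless, Halperin, Nelson, and Young (KTHNY) theory, with Lam\'e coefficients renormalized by stress fluctuations. The oscillating part of the pair distribution function decays at least as fast as $r^{-\eta_G+o(1)}$. No reference lattice, harmonic approximation or assumption about defects is used. It follows that algebraic translational order requires a minimum shear modulus, and that these oscillations decay faster than any power when the shear modulus vanishes. The bounds are one-sided and do not determine the order of the melting transition.
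\end{abstract}
\maketitle

\section{Introduction}

In the KTHNY theory of Kosterlitz and Thouless \cite{KT}, Halperin and Nelson \cite{NH}, and Young \cite{Young}, a 2D solid melts into a hexatic fluid when dislocations unbind, and the hexatic becomes isotropic when disclinations unbind. The description of the first step rests on a relation between order and rigidity. Translational correlations at a reciprocal lattice vector $\vec G$ are predicted to decay as $r^{-\eta_G}$, with
\begin{equation}
\eta_G=\frac{k_BT G^2}{4\pi}\left(\frac1\mu+\frac1{2\mu+\lambda}\right),
\label{eta}
\end{equation}
where $\mu$ and $\lambda$ are the renormalized Lam\'e coefficients. Such a power law can be derived for a harmonic lattice \cite{Jancovici}. For particles which diffuse and form defects it is a hypothesis.

This picture has mostly been tested by simulation. Wierschem and Manousakis \cite{WM} studied up to 102,400 Lennard-Jones particles, extracted an exponent from the scaling $\langle|\Psi_{\vec G}|^2\rangle\sim L^{-\eta}$, and found support for two continuous transitions. They cautioned that their estimator only bounds the optimal $|\Psi_{\vec G}|$ from below. Later work found a first-order hexatic-liquid transition for hard and steeply repulsive disks \cite{Krauth}. For the Lennard-Jones system the scenario appears to depend on temperature \cite{HK,LC}. Li and Ciamarra \cite{LC} find a narrow hexatic region bounded by a first-order transition, which disappears below $T\simeq0.7$.

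Much less has been proved. Mermin \cite{Mermin} excluded crystalline order, with a bound which decays only logarithmically with size. Fr\"ohlich and Pfister \cite{FP} and Richthammer \cite{R09} showed that the Gibbs states are translation invariant. The closest quantitative results are those of Richthammer \cite{R16} and of Fiedler and Richthammer \cite{FR}, who showed that particle positions fluctuate by at least a constant times $\sqrt{\ln L}$. For lattice spins, McBryan and Spencer \cite{MS} and later authors \cite{ISV} obtained power-law bounds with exponents set by the bare coupling. To our knowledge no power-law bound on $\Psi_{\vec G}$ has been proved for Lennard-Jones particles, with any exponent.

In the present paper we prove that translational order decays at least as fast as Eq.~(\ref{eta}) predicts, for the model of Ref.~\onlinecite{WM} at all temperatures and densities. We borrow the imaginary shift from McBryan and Spencer. Their argument discards the phase of the resulting complex weight. We keep this phase and average it over cells, which replaces the bare elastic constants by the renormalized ones. The model is described in the next section. In Sec.~\ref{elastic} we define the elastic constants, and in Sec.~\ref{exponents} we state the result and its consequences. Sec.~\ref{local} controls local averages, and Sec.~\ref{step} gives the loss of order between two length scales. This estimate is iterated for the order parameter in Sec.~\ref{order} and for the pair distribution function in Sec.~\ref{distribution}. Sec.~\ref{conclusions} summarizes what has been established and what remains open.

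\section{Model details}
\label{model}

In Lennard-Jones units, with $k_B=1$ and $\beta=1/T$, the pair potential is
\begin{equation}
V(r)=4(r^{-12}-r^{-6})-4(r_c^{-12}-r_c^{-6}),\qquad r<r_c=3,
\end{equation}
and $V=0$ beyond $r_c$. The force jumps at the cutoff, so $V''$ contains a term $-J\delta(r-r_c)$ with $J=V'(r_c^-)>0$. We place $N$ particles, with total energy $H$, in a periodic rectangle $\Omega$ of fixed shape and shorter side $L$. We let $L\to\infty$ with $N/|\Omega|\to\rho>0$. Brackets denote canonical averages, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$ for even $p$. Constants $C,c>0$ never depend on $L$. The order parameter is
\begin{equation}
\Psi_{\vec G}=\frac1N\sum_{j=1}^Ne^{i\vec G\cdot x_j},\qquad x_j\in\Omega,
\end{equation}
where $\vec G$ need not be commensurate with $\Omega$.

For a function $h$ of the configuration $\omega$ we write $h(x)=h(\omega-x)$. We call $h$ \emph{tame} if it depends only on a bounded region and $|h|\le Cd^{-m}$ for some $m$, where $d$ is the smallest pair distance in that region, capped at 1. Particle numbers are tame, being at most $Cd^{-2}$. We call $h$ \emph{regular} if it is tame and continuous outside a Lebesgue null set of configurations.

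We write $\Pi_\Delta$ for the conditional average over the particles in a region $\Delta$, with their number and all other particles held fixed. The conditional distribution depends only on that number and on the particles within $r_c$ of $\Delta$. Regions more than $r_c$ apart are conditionally independent.

Let $U(y|\omega)$ be the energy of inserting a particle at $y$, and let $U_j=U(x_j|\omega\setminus x_j)$. For a test function $\varphi$ put
\begin{equation}
X_\varphi=\sum_j\varphi(x_j,\omega\setminus x_j),\qquad
Y_\varphi=\int\varphi(y,\omega)e^{-\beta U(y|\omega)}dy .
\end{equation}
If $Z_N$ is the configurational integral, singling out one particle gives
\begin{equation}
\langle X_\varphi\rangle_N=z_N\langle Y_\varphi\rangle_{N-1},\qquad z_N=NZ_{N-1}/Z_N .
\label{insert}
\end{equation}

We use three published facts.

(i) Equivalence of ensembles \cite{equiv}. There is an activity $z>0$ at which the grand canonical ensemble on $\Omega$ has exactly $N$ particles with probability $e^{-o(L^2)}$.

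(ii) The Georgii-Nguyen-Zessin equations \cite{GNZ}. A state $\nu$ of the infinite system is a Gibbs state at activity $z$ if and only if $\langle X_\varphi\rangle_\nu=z\langle Y_\varphi\rangle_\nu$ for all $\varphi\ge0$.

(iii) Every tempered Gibbs state of $V$ is translation invariant (Ref.~\onlinecite{R09}, Theorem 2 and Lemma 4). Tempered means that the squared occupation numbers of unit squares, averaged over growing boxes, almost surely stay bounded.

We denote by $\mathcal G$ the set of translation invariant Gibbs states at $(T,z)$ in which all tame functions have finite mean. It may contain rotated copies of a solid, or several coexisting phases.

\section{Elastic constants}
\label{elastic}

\subsection{Stress fluctuations}

Divide the plane into square \emph{tiles} of side $\ell=2^j\ge16$. The \emph{core} of a tile is the square left after removing a margin $2r_c$, and the \emph{enlarged tile} is the square obtained by adding a margin $r_c$. A pair with separation $\vec r$ belongs to the tile containing its midpoint. For a displacement gradient $A$, the virial and Born terms of a tile holding $n$ particles are
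\begin{equation}
S(A)=\sum_{\rm pairs}\nabla V\cdot A\vec r,\qquad
B(A)=\sum_{\rm pairs}A\vec r\cdot(\nabla\nabla V)A\vec r+nT\tr(A^2).
\end{equation}
Let $v(A)$ be the conditional variance of $S(A)$ over the core. Let $b(A)$ be the conditional average of $B(A)$ over the enlarged tile, which turns the delta function in $V''$ into an ordinary function. We show in Sec.~\ref{close} that $b$ and $v$ are regular. For $\nu\in\mathcal G$ define
\begin{equation}
Q_{\nu,\ell}(A)=\ell^{-2}\langle b(A)-\beta v(A)\rangle_\nu,\qquad
Q_\nu(A)=\lim_{\ell\to\infty}Q_{\nu,\ell}(A).
\label{Q}
\end{equation}
This is the stress-fluctuation formula of Squire, Holt, and Hoover \cite{SHH}, applied to a large cell whose surroundings are frozen in an equilibrium configuration.

The limit exists because the sequence decreases. The Born part does not depend on $\ell$. A core of size $2\ell$ contains four conditionally independent cores of size $\ell$, and further conditioning lowers the mean variance, so $Q_{\nu,2\ell}\le Q_{\nu,\ell}$. Filling a large core with small rotated tiles shows in the same way that $Q_\nu$ does not depend on the orientation of the grid. Monotonicity under subdivision is familiar from composite materials \cite{Huet}, and was recently used for spin stiffness in Ref.~\onlinecite{Li}.

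\subsection{Lam\'e coefficients}

Let $A_s$ be the symmetric part of $A$. Since $V$ is radial, $Q_\nu(A)$ is a quadratic form in $A_s$ plus $\tr(A\sigma_\nu A^{\top})$, where $\sigma_\nu$ is the mean stress. In a phase with sixfold or full rotational symmetry it therefore takes the form
\begin{equation}
\bar Q(A)=\lambda(\tr A)^2+2\mu|A_s|^2-2P\det A,
\label{Qbar}
\end{equation}
where $P$ is the pressure. This defines the renormalized Lam\'e coefficients.

We do not need to assume any symmetry. We call $(\mu,\lambda)$ \emph{admissible} if $\mu>0$, $2\mu+\lambda>0$, and for some real $P$
\begin{equation}
Q_\nu(A)\le\bar Q(A)\quad\text{for all $A$ and all $\nu\in\mathcal G$}.
\label{admissible}
\end{equation}
Since $Q_\nu$ is linear in $\nu$, only pure phases need be checked. If these are the rotated copies of one triangular solid, its own coefficients are admissible. If such a solid coexists with a fluid at the same pressure, we take the larger $\mu$ and the larger $\mu+\lambda$.

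\section{Critical exponents}
\label{exponents}

\subsection{Main result}

Let $T,\rho>0$ and $0<G_0\le G_1$. Let $(\mu,\lambda)$ be admissible, and let $\eta$ be the value of Eq.~(\ref{eta}) at $G=G_0$. We prove that for every $0<\eta'<\eta$ with $\eta'\ne2$,
\begin{equation}
\|\Psi_{\vec G}\|_p^2\le C_pL^{-\min(\eta',2)}
\label{main1}
\end{equation}
for all $p$, uniformly in the shell $G_0\le|\vec G|\le G_1$. Moreover,
\begin{equation}
\Big\langle\max_{G_0\le|\vec G|\le G_1}|\Psi_{\vec G}|^2\Big\rangle\le L^{-\min(\eta,2)+o(1)} .
\label{main2}
\end{equation}
Finally, let $g(\vec r)$ be the pair distribution function, and let $\chi$ be any filter whose Fourier transform is smooth and supported in the shell. Then, with $r$ the minimum image distance,
\begin{equation}
|(\chi*g)(\vec r)|\le C(1+r)^{-\eta'} .
\label{main3}
\end{equation}

The cap at 2 reflects the $1/N$ background present even in an ideal gas. Eq.~(\ref{main2}) concerns the exact maximum over $\vec G$, so it covers tilted solids and any rule for choosing $\vec G$ from the configuration, including that of Ref.~\onlinecite{WM}.

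\subsection{Consequences for melting}

First, the decay is always at least algebraic. The Born term is bounded on $\mathcal G$ (Sec.~\ref{close}) and $v\ge0$, so $Q_\nu(A)\le C|A|^2$. This is Eq.~(\ref{Qbar}) with $\mu=-\lambda=-P=C$. An admissible pair thus exists at every temperature and density.

Second, loss of rigidity destroys algebraic order. Suppose that the pure phases have the form (\ref{Qbar}) with a common pressure and $\mu=0$, as expected of hexatic and isotropic fluids. Then every $\mu>0$ is admissible with a fixed large $\lambda$, and $\eta$ is arbitrarily large. The structure factor $N\langle|\Psi_{\vec G}|^2\rangle$ is then bounded in $L$ at every $\vec G\ne0$, and $\chi*g$ decays faster than any power.

Third, order implies rigidity. If $\langle|\Psi_{\vec G}|^2\rangle\ge cL^{-\eta_0}$ for arbitrarily large $L$, with $\eta_0<2$, then every admissible pair satisfies
\begin{equation}
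\frac1\mu+\frac1{2\mu+\lambda}\le\frac{4\pi\eta_0}{TG^2}.
\end{equation}
At the density $0.873$ of Ref.~\onlinecite{WM} the first Bragg vector has $G^2=8\pi^2\rho/\sqrt3\simeq39.8$. A solid whose asymptotic exponent lies in the KTHNY range $\eta_0\le1/3$ must therefore have $\mu>9.5\,T$.

\section{Local averages}
\label{local}

\subsection{Close pairs}
\label{close}

We first show that tame functions have all moments bounded, uniformly in $L$ and on $\mathcal G$.

By counting area, there are $n_0$ and $r_0$ with the following property. In any configuration of at most $N$ particles, at least half of the points of $\Omega$ have at most $n_0$ particles within $r_c$ and none within $r_0$. At these points $U\le C$. Hence $Z_N\ge c|\Omega|Z_{N-1}$ and $z_N\le C$.

Let $d_j$ be the nearest-neighbor distance of particle $j$, capped at 1, and set
\begin{equation}
\Theta(x)=\max_je^{-|x-x_j|}d_j^{-12}.
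\end{equation}
If $j$ attains the maximum, every particle $i$ within $r_c$ of it has $d_i\ge e^{-1/4}d_j$, so there are at most $Cd_j^{-2}$ of them. Since $V\ge-1$, and $V(r)\ge2r^{-12}-2$ for $r\le1$, we find $d_j^{-12}\le C+(U_j)_+$. Thus for $m\ge1$
\begin{equation}
\Theta(x)^m\le C_m+C_m\sum_je^{-|x-x_j|}(U_j)_+^m .
\label{theta}
\end{equation}
The function $U_+^me^{-\beta U}$ is bounded, so Eq.~(\ref{insert}) gives $\langle\Theta^m\rangle\le C_m$. In a state of $\mathcal G$ the maximum is attained almost surely, and (ii) gives the same bound. Every tame function is bounded by a constant times a power of $1+\Theta$, which proves the claim.

These bounds give tightness and uniform integrability. Gibbs states are locally absolutely continuous, and (ii) passes to weak limits. Hence $\mathcal G$ is weakly compact, and $\langle h\rangle_\nu$ is continuous in $\nu$ for regular $h$.

Next, $\Pi_\Delta$ preserves tameness when $\Delta$ is a fixed square. Let $n$ count the particles in or within $r_c$ of $\Delta$, and let $H_\Delta$ be the energy of the pairs with a member in $\Delta$. Placing the interior particles one by one, at distance at least $cn^{-1/2}$ from all others, bounds their configurational integral below by $e^{-Cn^8}$. The conditional probability of $H_\Delta>E$ is then at most $e^{Cn^8-\beta E}$. Each of these pairs has $r^{-12}\le H_\Delta+Cn^2$, so the conditional moments of $1/r$ are polynomially bounded in $n$.

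It follows that $v$ is tame. For $b$, let $n_2$ be the conditional pair density in the enlarged tile, as a function of midpoint and separation. Differentiating the Boltzmann factor at fixed midpoint gives
\begin{equation}
\int_{|r-r_c|<\theta}\big(n_2+|\partial_rn_2|\big)\le
C\,\Pi_{\rm enl}\sum_{|r_{ij}-r_c|<\theta}\big(1+|\nabla_iH|+|\nabla_jH|\big)
\label{trace}
\end{equation}
for $\theta\le1$, where the integral and sum run over pairs of the tile. For $\theta=1$ the left side controls the integral of $n_2$ over $r=r_c$, so $b$ is tame. By dominated convergence $b$ and $v$ are continuous unless a particle lies on the boundary of one of the squares. Both are therefore regular.

\subsection{Self-averaging}

We say that an event depending on a length $R$ is \emph{typical} if it fails with probability $O(R^{-k})$ for every $k$, uniformly in $L$. Let an overbar on a local function denote its average over a square block of side $R\le L/4$ in the grid $\ell\mathbb Z^2$, with $\ell$ fixed. We show that for regular $h$ and any $\theta>0$, typically
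\begin{equation}
\overline h\le\max_{\nu\in\mathcal G}\langle h\rangle_\nu+\theta .
\label{lln}
\end{equation}
No decay of correlations is assumed.

We use a standard moment estimate. Let $x$ range over a set of area or cardinality $\mathcal V$. Suppose that $\xi_x$ depends only on a region $\Delta_x$ and has zero mean given the exterior of $\Delta_x$. Suppose also that each $\Delta_x$ meets $\Delta_{x'}$ only for a set of $x'$ of size at most $\mathcal V_0$. Then
\begin{equation}
\Big\|\int\xi_x\,dx\Big\|_p\le C_p\sqrt{\mathcal V\mathcal V_0}\,\sup_x\|\xi_x\|_p .
\label{moment}
\end{equation}
Indeed, a term in the expansion of the $p$th power vanishes if one region meets no other. The remaining terms form at most $p/2$ clusters, and have measure at most $C_p(\mathcal V\mathcal V_0)^{p/2}$ if $\mathcal V_0\le\mathcal V$. Otherwise the triangle inequality suffices.

We first fix the activity of the whole sample, in the manner of Widom \cite{Widom}. Let $X_0,Y_0$ correspond to the test function equal to 1 when $|y|<1$ and at most $n_0$ particles lie within $r_c$ of $y$, and 0 otherwise. Both are bounded. Denote averages over $\Omega$ by square brackets. By the area count above, $[Y_0]\ge c$ in every $N$-particle configuration.

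In the grand canonical ensemble, $X_0-zY_0$ has zero mean given the exterior of a fixed disk. We apply Azuma's inequality on a grid of disjoint disks and average over the position of the grid. This shows that $|[X_0]-z[Y_0]|>\theta$ has probability at most $2e^{-c\theta^2L^2}$. By (i), its canonical probability is also exponentially small.

We next transfer this activity to the block. Let $\varphi$ be local, with $X_\varphi$ tame and $Y_\varphi$ bounded. When $|y|$ exceeds a constant, Eq.~(\ref{insert}) shows that
\begin{equation}
\xi_x=X_\varphi(x)Y_0(x+y)-Y_\varphi(x)X_0(x+y)
\end{equation}
has zero mean given the exterior of two fixed disks about $x$ and $x+y$, because both terms reduce to $Y_\varphi(x)Y_0(x+y)$. We apply Eq.~(\ref{moment}) and average over $y\in\Omega$, with small $y$ contributing $O(L^{-2})$. The result is
\begin{equation}
\big\|\overline{X_\varphi}\,[Y_0]-\overline{Y_\varphi}\,[X_0]\big\|_p\le C_p/R .
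\end{equation}
Since $p$ is arbitrary, for each such $\varphi$, each $\theta>0$ and each $m$ we typically have
\begin{equation}
|\overline{X_\varphi}-z\overline{Y_\varphi}|\le\theta,\qquad \overline{\Theta^m}\le C_m .
\label{conditions}
\end{equation}
The second condition follows from Eq.~(\ref{theta}) and the first, applied on the concentric block of side $2R$ to $\varphi=U_+^m$ with $y$ restricted to one tile. Particles outside that block contribute $O(e^{-cR})$ in the mean.

Now choose a countable family of continuous $\varphi$, with $X_\varphi$ and $Y_\varphi$ bounded, which suffices to test (ii). We claim that for large $R$ finitely many of the conditions (\ref{conditions}) imply Eq.~(\ref{lln}). If not, there are configurations and growing blocks which violate Eq.~(\ref{lln}) while satisfying more and more of the conditions, with tolerances tending to zero. The distributions of these configurations, seen from a random grid point of the block, have a weak limit point $\nu$. It is $\ell$-periodic and has all tame moments finite, so it is tempered. It is a Gibbs state by (ii), and belongs to $\mathcal G$ by (iii). Along the subsequence $\overline h\to\langle h\rangle_\nu$, a contradiction. This proves Eq.~(\ref{lln}).

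\section{Role of long-wavelength displacements}
\label{step}

Let $w_s$ be the normalized indicator of the disk of radius $s$, and let $K(y)=w_s(y)e^{-i\vec G\cdot y}$ with $\vec G$ in the shell. Fix a scale ratio $M\ge32$, and let $\Pi$ be the conditional average over the disk of radius $MR$ about the origin. Let $a$ be any function of the configuration within $R+r_c$ of the origin, and put $f=(K*a)(0)$. We show that there is an $R_0(M)$ such that, for $R_0\le s\le R\le L/(10M)$,
\begin{equation}
|\Pi f|\le C_0M^{-\eta/2}\Big(\Pi\int w_{2s}(y)|a(y)|^2dy\Big)^{1/2}
\label{contract}
\end{equation}
on a typical set of exterior configurations. This set does not depend on $a$ or $\vec G$, and $C_0$ does not depend on $M$. Other constants in this section may depend on $M$.

\subsection{Trial displacement}

We use the elastic response to a point force $T\vec G$,
\begin{equation}
u(\vec r)=c_+\vec G\ln\frac Mr+c_-(\vec G\cdot\hat r)\hat r,\qquad
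c_\pm=\frac T{4\pi}\Big(\frac1\mu\pm\frac1{2\mu+\lambda}\Big),
\end{equation}
for $4\le r\le M/4$. With smooth cutoff functions of $r$ and $r/M$, we join it to the constant $u_0=c_+\vec G\ln M$ for $r\le3$ and to zero for $r\ge M/2$. The determinant of $\nabla u$ integrates to zero, so
\begin{equation}
\int\bar Q(\nabla u)=\int\big[(2\mu+\lambda)(\nabla\cdot u)^2+\mu(\nabla\times u)^2\big].
\end{equation}
In the middle region, with $\vartheta$ measured from $\vec G$,
\begin{equation}
\nabla\cdot u=-\frac{TG\cos\vartheta}{2\pi(2\mu+\lambda)r},\qquad
\nabla\times u=\frac{TG\sin\vartheta}{2\pi\mu r}.
\end{equation}
The two junctions contribute an amount bounded independently of $M$. Hence
\begin{equation}
\alpha\equiv\vec G\cdot u_0=\eta_G\ln M,\qquad
\kappa\equiv2+\beta\int\bar Q(\nabla u)\le\eta_G\ln M+C',
\label{cost}
\end{equation}
with $C'$ independent of $M$.

The functions $Q_{\nu,\ell}(A)$ are continuous on the compact set $\mathcal G\times\{|A|=1\}$ and decrease with $\ell$. By Eq.~(\ref{admissible}) and Dini's theorem, $(Q_{\nu,\ell}-\bar Q)_+\to0$ uniformly on this set. We can therefore fix $\ell$ so that, throughout the shell,
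\begin{equation}
\beta\int\max_\nu Q_{\nu,\ell}(\nabla u)\le\kappa-1 .
\label{ell}
\end{equation}

\subsection{Typical boundary conditions}

Let $c$ label the tiles at positions $5R/2\le|x_c|\le3MR/4$, and put $A_c=(\nabla u)(x_c/R)$. Define
\begin{equation}
W=\frac\beta{R^2}\sum_cb_c(A_c),\qquad \Sigma=\frac{\beta^2}{R^2}\sum_cv_c(A_c).
\end{equation}
Let $d_c$ be the smallest pair distance within $2r_c$ of tile $c$ (in the maximum norm), capped at 1. Let $\iota_c=1$ if some pair in that region has $|r-r_c|\le R^{-1/2}$, and $\iota_c=0$ otherwise. Fix $m$ large enough for the finitely many tame bounds below, and set
\begin{align}
e_c&=d_c^{-m}(R^{-1}+\iota_c),\\
\varepsilon_R&=R^{-2}\sum_ce_c+\Big(R^{-2}\sum_cd_c^{-m}-C_1\Big)_++\max_{\vec G}\,(W-\Sigma-\kappa)_+ .
\end{align}

For every $\theta>0$, typically $\varepsilon_R\le\theta$. The second term typically vanishes by Eq.~(\ref{lln}), if $C_1$ is large. In the first term we bound $\iota_c$ by the indicator $\iota$ of a fixed narrow window and use Eq.~(\ref{lln}) again. By Dini's theorem, $\max_\nu\langle d^{-m}\iota\rangle_\nu$ tends to zero with the width of the window.

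For the third term we cut the disk into blocks of side about $\theta'R$. In each block we replace $A_c$ by one matrix from a fixed finite $\theta'$-net, at a total cost $C\theta'R^{-2}\sum_cd_c^{-m}$. We apply Eq.~(\ref{lln}) to $b(A)-\beta v(A)$ for each block and each matrix of the net. This bounds $W-\Sigma$ by the left side of Eq.~(\ref{ell}) plus $O(\theta')$, for all $\vec G$ at once. For small $\theta'$ the third term thus typically vanishes.

Since $\|\varepsilon_R\|_2\le C$, the mean of $(\varepsilon_R-\theta)_+$ decays faster than any power of $R$. By Markov's inequality, typically $\Pi\varepsilon_R\le2\theta$.

It now suffices to prove Eq.~(\ref{contract}) whenever $s$ is large enough and $\Pi\varepsilon_R$ is small enough. Consider any sequence of systems, exterior configurations, functions $a$ and vectors $\vec G$ for which
\begin{equation}
R\ge s\to\infty,\qquad\Pi\varepsilon_R\to0,\qquad\Pi\int w_{2s}|a|^2=1,
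\end{equation}
and $\vec G$ converges. We shall show that
\begin{equation}
\limsup|\Pi f|\le2e^{-\alpha+\kappa/2}.
\label{goal}
\end{equation}
By Eq.~(\ref{cost}), this excludes a sequence of counterexamples to Eq.~(\ref{contract}) with $C_0=3e^{C'/2}$. For the rest of the section, probabilities refer to $\Pi$.

\subsection{Cost of a real displacement}

Put $u_R(x)=u(x/R)$. For fixed real $t$ and large $R$, the map $\Phi_t(x)=x+tu_R(x)$ is a diffeomorphism of the disk. Applying it to every particle and changing variables gives, for any $F$,
\begin{equation}
\Pi(F\Lambda_t)=\Pi(F\circ\Phi_t^{-1}),\qquad
\Lambda_t=e^{-\beta(H\circ\Phi_t-H)}\prod_j\det\nabla\Phi_t(x_j).
\label{change}
\end{equation}
The part of $-\ln\Lambda_t$ linear in $t$ is $tD$, where
\begin{equation}
D=\beta\sum_{i<j}\nabla V(x_i-x_j)\cdot\big(u_R(x_i)-u_R(x_j)\big)-\sum_j\nabla\cdot u_R(x_j).
\end{equation}
We claim that
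\begin{equation}
\ln\Lambda_t+tD+\tfrac12t^2W\to0\quad\text{in probability}.
\label{expand}
\end{equation}

Write $-\ln\Lambda_t-tD=R^{-2}\sum_ch_c$, where $h_c$ collects the pairs and particles of tile $c$. For such a pair, $u_R(x_i)-u_R(x_j)=A_c\vec r/R+O(r/R^2)$. Taylor's theorem applies to the Jacobians and to all pairs with $|r-r_c|>C/R$. It yields $\frac12\beta t^2B_c(A_c)$ without its delta function, up to an error $Ce_c$.

Near the cutoff, $V$ is the sum of $-J(r-r_c)_+$ and a function with bounded second derivative. Put $\tau=r-r_c$ and $\zeta=r_c\,\hat r\cdot A_c\hat r$. Each remaining pair contributes $O(1)$ plus
\begin{equation}
-\beta JR^2\big[(\tau+t\zeta/R)_+-\tau_+-(t\zeta/R)\mathbf 1_{\tau>0}\big].
\end{equation}
This function of $\tau$ has one sign, height $O(R)$, width $O(1/R)$, and integral $-\frac12\beta Jt^2\zeta^2$. The integral is exactly the weight of the missing delta function. Under the average $\Pi_c$ over the enlarged tile, Eq.~(\ref{trace}) with $\theta=C/R$ bounds the error of replacing one by the other. Thus
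\begin{equation}
\big|\Pi_ch_c-\tfrac12\beta t^2b_c(A_c)\big|\le C\,\Pi_ce_c,\qquad h_c^2\le CR^2e_c .
\end{equation}
The variables $h_c-\Pi_ch_c$ are orthogonal for tiles which do not touch, so
\begin{equation}
\Pi\Big|R^{-2}\sum_c(h_c-\Pi_ch_c)\Big|^2\le CR^{-2}\sum_c\Pi e_c\le C\,\Pi\varepsilon_R\to0 .
\end{equation}
Since $\Pi\,\Pi_c=\Pi$, these two estimates prove Eq.~(\ref{expand}).

We have $|W|\le CR^{-2}\sum_cd_c^{-m}$, which is below a fixed constant with probability tending to one. We truncate $W$ at that constant. Because $\Pi\Lambda_{\pm1}=1$, Eq.~(\ref{expand}) and Markov's inequality show that $D$ is tight.

We also need uniform integrability, which we obtain as in Le Cam's theory of contiguity \cite{LeCam}. By Eq.~(\ref{change}), $\Pi(\Lambda_t\mathbf 1_{\Lambda_t>E})$ equals the probability that $\Lambda_t\circ\Phi_t^{-1}>E$. Now $\nabla\Phi_t^{-1}=1-t\nabla u_R+O(R^{-2})$, and $-J(r-r_c)_+$ is concave in $\vec r$. Taylor's theorem therefore gives
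\begin{equation}
\ln\Lambda_t\circ\Phi_t^{-1}\le-tD+CR^{-2}\sum_cd_c^{-m}.
\end{equation}
The right side is tight, so $\Lambda_t$ is uniformly integrable. The normalization of $a$ gives $\Pi|f|^2\le4$ and, once $|tu_0|\le s$, $\Pi(|f|^2\Lambda_t)=\Pi|f\circ\Phi_t^{-1}|^2\le4$. By the Schwarz inequality, $f\Lambda_t$ is uniformly integrable too.

\subsection{Imaginary displacement}

On the region which determines $f$, the map $\Phi_t$ is a translation by $tu_0$. Hence
\begin{equation}
f\circ\Phi_t^{-1}=e^{-it\alpha}\int w_s(y-tu_0)e^{i\vec G\cdot y}a(y)\,dy ,
\end{equation}
which differs from $e^{-it\alpha}f$ by $O(s^{-1/2})$ in $L^2(\Pi)$. Pass to a subsequence which realizes the limit superior in Eq.~(\ref{goal}) and along which $(f,D,W)$ converges in distribution. Writing $\mathbb E$ for the limiting average, Eqs.~(\ref{change}) and (\ref{expand}) give
\begin{equation}
\mathbb E\big(fe^{-tD-t^2W/2}\big)=e^{-it\alpha}\,\mathbb Ef .
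\end{equation}
The left side converges absolutely for every real $t$, and $W$ is bounded. Both sides are therefore entire functions of $t$. At $t=i$ we obtain
\begin{equation}
e^{\alpha}\lim\Pi f=\lim\Pi\big(fe^{W/2}e^{-iD}\big).
\label{imag}
\end{equation}

Bounding $|e^{-iD}|$ by 1 would give an exponent involving only the Born term. Instead we condition on the data $\mathcal F$ consisting of all particles outside the cores and the number in each core. These data determine $f$, $W$ and $\Sigma$. Given $\mathcal F$, the variable $D$ is a constant plus a sum of independent centered terms $D_c$, one for each core.

Each $D_c$ equals the centered part of $\beta S_c(A_c)/R$, up to a remainder bounded by $R^{-2}$ times a tame function. The Jacobian enters only this remainder, since the number in the core is fixed. As conditional averages preserve tameness, $D_c$ has variance $\beta^2v_c(A_c)/R^2+O(R^{-3}d_c^{-m})$ and third absolute moment $O(R^{-3}d_c^{-m})$.

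Any centered real variable $\xi$ satisfies $|\mathbb Ee^{i\xi}|\le\exp(-\frac12\mathbb E\xi^2+\frac23\mathbb E|\xi|^3)$. This follows by applying $\cos x\le1-x^2/2+|x|^3/6$ to the difference of two independent copies. Multiplying over the cores, we find
\begin{equation}
\big|\Pi(e^{-iD}\,|\,\mathcal F)\big|\le e^{-\Sigma/2+C\varepsilon_R}.
\end{equation}
Since $W-\Sigma\le\kappa+o(1)$ in probability, the bounded variable $e^{W/2}|\Pi(e^{-iD}|\mathcal F)|$ is at most $e^{\kappa/2}+o(1)$ in probability. With $\Pi|f|^2\le4$, the right side of Eq.~(\ref{imag}) has modulus at most $2e^{\kappa/2}$. This proves Eq.~(\ref{goal}), and with it Eq.~(\ref{contract}).

\section{Order parameter}
\label{order}

Given $\eta'<\eta$, choose $M$ so large that $C_0M^{-\eta/2}\le M^{-\eta'/2}$. Take $s=R_0$ and $R_k=M^kR_0$. Let $\hat\rho(x)=\sum_j\delta(x-x_j)$, and let $\Pi_{x,R}$ be the conditional average over the disk of radius $R$ about $x$. For $R_k\le L/10$ we define coarse-grained order parameter fields by
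\begin{equation}
a_0=K*\hat\rho,\qquad a_{k}(x)=\Pi_{x,R_{k}}(K*a_{k-1})(x).
\end{equation}
The field $a_k(x)$ depends only on particles within $R_k+r_c$ of $x$, and its distribution does not depend on $x$. Both operations are contractions, so $\|a_k\|_{2p}\le\|a_0\|_{2p}\le C_p$.

We use Eq.~(\ref{contract}) and Jensen's inequality on the typical set, and H\"older's inequality on its complement. For every $n$ this gives
\begin{equation}
\|a_{k+1}\|_p\le M^{-\eta'/2}\|a_k\|_p+C_{p,n}R_k^{-n}.
\end{equation}
Taking $n>\eta'/2$ and iterating, we obtain, uniformly in the shell,
\begin{equation}
\|a_k\|_p\le C_pR_k^{-\eta'/2}.
\label{ak}
\end{equation}

Now let $I[a]=\int_\Omega e^{i\vec G\cdot x}a(x)\,dx$, so that $I[\hat\rho]=N\Psi_{\vec G}$. Convolution with $K$ only averages $I$ over shifts of the domain by at most $s$. Hence
\begin{equation}
\|I[\hat\rho]-I[a_0]\|_p\le C_pL,\qquad \|I[a_k]-I[K*a_k]\|_p\le CL\|a_k\|_p .
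\end{equation}
The field $K*a_k-a_{k+1}$ has zero mean given the exterior of a disk of radius $R_{k+1}+r_c$, and depends only on that disk. By Eq.~(\ref{moment}),
\begin{equation}
\|I[K*a_k]-I[a_{k+1}]\|_p\le C_pLR_{k+1}\|a_k\|_p .
\end{equation}
At the last scale $R_k$ is comparable to $L$, and we use $\|I[a_k]\|_p\le CL^2\|a_k\|_p$. Adding these estimates gives
\begin{equation}
\|\Psi_{\vec G}\|_p\le\frac{C_p}L\sum_{R_k\le L/10}R_k^{1-\eta'/2}.
\end{equation}
The sum is geometric, and Eq.~(\ref{main1}) follows.

To pass to the maximum over $\vec G$, we note that $|\nabla_{\vec G}\Psi_{\vec G}|\le CL$. A net of $O(L^4)$ vectors with spacing $L^{-2}$ thus approximates the maximum to within $C/L$, and
\begin{equation}
\Big\|\max_{\vec G}|\Psi_{\vec G}|\Big\|_p\le CL^{4/p}\max_{\vec G}\|\Psi_{\vec G}\|_p+C/L .
\end{equation}
Taking $p$ large and $\eta'$ close to $\eta$ proves Eq.~(\ref{main2}).

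\section{Distribution function}
\label{distribution}

Let $\Gamma(x)=\langle\hat\rho(x)\hat\rho(0)\rangle$. Apart from a delta function at the origin, this is $(N/|\Omega|)^2g(x)$. Since $\chi$ decays faster than any power, it suffices to bound $\chi*\Gamma$.

Let $\psi_k=K^{*(k+1)}*\hat\rho$, where the power denotes repeated convolution. The conditioning disks are nested, so $a_k(x)=\Pi_{x,R_k}\psi_k(x)$ for $k\ge1$. Since $K(-y)^*=K(y)$,
\begin{equation}
\Gamma_k(x)\equiv\langle\psi_k(x)\psi_k^*(0)\rangle=\big(K^{*(2k+2)}*\Gamma\big)(x).
\end{equation}
We have $|\Gamma_k|\le\|a_0\|_2^2$ everywhere. At distances beyond $2R_k+2r_c$ the two disks are conditionally independent, and Eq.~(\ref{ak}) gives
\begin{equation}
|\Gamma_k(x)|=|\langle a_k(x)a_k^*(0)\rangle|\le CR_k^{-\eta'} .
\end{equation}

It remains to undo the smoothing. Write $\hat\chi(q)=\int\chi(y)e^{iq\cdot y}dy$. By a finite partition of unity we may assume that $\hat\chi$ is supported within $1/s$ of some $\vec G$ in the shell. There $\hat K\ge\cos1>1/2$. Define $\chi_k$ by $\hat\chi_k=\hat\chi/\hat K^{2k+2}$. Then $\chi*\Gamma=\chi_k*\Gamma_k$, and integration by parts gives, for every $n$,
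\begin{equation}
|\chi_k(y)|\le C_n4^kk^n(1+|y|)^{-n}.
\end{equation}
For large $r$ take the largest $k$ with $R_k\le\min(r/20,L/10)$, so that $R_k$ is comparable to $r$. Splitting the convolution at $|y|=r/2$, we find
\begin{equation}
|(\chi*\Gamma)(\vec r)|\le C_n4^kk^n\big(r^{-\eta'}+r^{2-n}\big),\qquad n\ge3 .
\end{equation}
Here $k\le\ln r$ and $4^k\le r^{\ln4/\ln M}$. We may take $M$ and $n$ arbitrarily large and $\eta'$ arbitrarily close to $\eta$. This proves Eq.~(\ref{main3}).

\section{Conclusions}
\label{conclusions}

We have shown that the KTHNY relation between translational order and elasticity holds as a rigorous inequality for the 2D Lennard-Jones system used in simulations.

First, the order parameter, optimized over $\vec G$ in each configuration, decays at least as a power of the system size at every temperature and density. This strengthens Mermin's logarithmic bound to the power-law form fitted in Ref.~\onlinecite{WM}.

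Second, the bound has the exponent of Eq.~(\ref{eta}), with the same numerical factor and with the elastic constants of the interacting system. Anharmonicity and defects enter only through the stress fluctuations in Eq.~(\ref{Q}). A phase with zero shear modulus therefore cannot retain algebraic translational order, whether melting is continuous or first order.

Several questions remain open. We have not proved a matching lower bound on the order, which would establish the existence of the 2D solid. Our elastic constants are defined at fixed particle number, and any further softening from the exchange of vacancies or interstitials is not included. The prefactors come from compactness arguments, so we cannot say at what size the asymptotic regime begins. Finally, the argument does not address bond-orientational order, and so does not decide the existence of the hexatic phase or the order of the transitions.

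\end{document}
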